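# The closure of the smallest ideal of βℕ is not prime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct $t\in\beta\mathbb N$ that contains a set with no three-term arithmetic progression, although $t+t$ is a minimal idempotent. Hence the closure of the smallest ideal of $\beta\mathbb N$ is neither prime nor semiprime. We determine exactly which right summands witness the failure of primeness. We also show that a sum of two idempotents of zero Banach density can be a minimal idempotent, and we settle the primeness problem for all cancellative semigroups.

## 1. Introduction

An ideal $I$ of a semigroup is *prime* if $p+q\in I$ implies $p\in I$ or $q\in I$. It is *semiprime* if $p+p\in I$ implies $p\in I$. We consider three ideals of $(\beta\mathbb N,+)$:
$$K\subseteq\overline K\subseteq\Delta .$$
Here $K$ is the smallest ideal. Its closure $\overline K$ consists of the ultrafilters all of whose members are piecewise syndetic. The ideal $\Delta$ consists of those all of whose members have positive upper Banach density.

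### Previous work

Hindman and Strauss [4] obtained partial results on the primeness of $K$. Hindman, Strauss and Zamboni [6, §2] call it "an old and difficult problem" to characterize when $K(\beta S)$ or its closure is prime. They record that both questions were open for $S=\mathbb N$.

Zelenyuk [7] later constructed $t\in\beta\mathbb N$ with $t\ne t+t=t+t+t$, solving the problem studied in [2]. Elements of higher finite order and further finite subsemigroups appear in [8, 9]. As I recall these constructions, they give elements of $\overline K\setminus K$ with a multiple in $K$. I therefore do not claim the bare failure of primeness for $K(\beta\mathbb N)$ as new. Such elements say nothing about the primeness of $\overline K$, and I know of no earlier solution of that problem.

### Results

**Theorem A.** *There is $t\in\beta\mathbb N$ such that some member of $t$ contains no three-term arithmetic progression, while $t+t=t+t+t$ is a minimal idempotent. In particular, neither $\overline K$ nor $\Delta$ is semiprime or prime.*

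Define the *stabilizer* of $q\in\beta\mathbb N$ by
$$\operatorname{St}(q)=\{e\in\beta\mathbb N\cup\{0\}: e+q=q\}.$$
The same condition on the stabilizer governs all three ideals.

**Theorem B.** *Let $I$ be one of $K,\overline K,\Delta$, and let $q\in\beta\mathbb N\setminus I$. The following are equivalent.*

1. *$\operatorname{St}(q)$ is infinite.*
2. *$p+q\in K$ for some $p\in\beta\mathbb N\setminus I$.*
3. *$p+q\in I$ for some $p\in\beta\mathbb N\setminus I$.*

For an ultrafilter $t$, write $kt$ for the sum of $k$ copies of $t$.

**Theorem C.**

(a) *For every $n\ge2$ there is $t\in\beta\mathbb N$ such that $t,2t,\dots,(n-1)t\notin\Delta$, while $nt=(n+1)t$ is a minimal idempotent.*

(b) *There are idempotents $f,q\in\beta\mathbb N\setminus\Delta$ such that $f+q$ is a minimal idempotent.*

**Theorem D.** *Let $S$ be an infinite cancellative semigroup of any cardinality. There is $t\in\beta S\setminus\overline{K(\beta S)}$ with $t^2=t^3\in K(\beta S)$. Thus neither $K(\beta S)$ nor its closure is semiprime.*

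A finite cancellative semigroup is a group, and then $K(\beta S)=\beta S$. So Theorem D solves the problem of [6] for all cancellative semigroups.

### Method

We choose a separate idempotent $e_b$ for each translate $A-b$ of a set $A$, inside the semigroup of a very sparse IP-set. (In this respect $A$ resembles the sets of Bucci, Puzynina and Zamboni [1, Theorem 5], all of whose translates are central.) The idempotents $e_b$ can all be taken to fix one point $q$. A limit of the points $b+e_b$ then contains the sparse set $A$, but acts on $q$ like any prescribed ultrafilter.

The use of one minimal right ideal, the passage from $p+q$ to $q+p$, and the chain of digit semigroups in Section 5 follow ideas I recall from Zelenyuk's work [7, 8].

## 2. Preliminaries

Let $\mathbb N=\{1,2,\dots\}$ and $\mathbb N^*=\beta\mathbb N\setminus\mathbb N$. We work in $\beta\mathbb Z$ with the convention of [5]:
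$$A\in p+q\iff\{n:A-n\in q\}\in p.$$
The maps $x\mapsto x+q$ are continuous, the integers are central, and $\mathbb N^*$ is a left ideal of $\beta\mathbb Z$. For idempotents, $u\le e$ means $u+e=e+u=u$. We use the following standard facts from [5].

**(F1)** (Chapters 1 and 2.) In a compact Hausdorff right topological semigroup $T$, every left or right ideal contains a minimal one. A minimal left ideal and a minimal right ideal intersect in a group, and the smallest ideal $K(T)$ is the union of these groups. Below every idempotent there is an idempotent of $K(T)$.

**(F2)** (Theorems 4.39 and 4.40.) We have $x\in K(\beta S)$ if and only if $\{s:s^{-1}A\in x\}$ is syndetic for every $A\in x$. A set is piecewise syndetic if and only if it belongs to some element of $K(\beta S)$.

**(F3)** (Frolík's lemma; Theorem 3.40.) If two countable subsets of $\beta\mathbb Z$ have intersecting closures, then one of them meets the closure of the other.

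**(F4)** (Theorem 6.9.) The semigroup $\beta\mathbb N$ has infinitely many minimal left ideals.

By (F1), each $x\in K$ satisfies $x=v+x$ for some $v\in K\subseteq\mathbb N^*$. Hence $\beta\mathbb Z+K\subseteq K$.

We write $d^*$ for upper Banach density and call $A\subseteq\mathbb Z$ *null* if $d^*(A)=0$.

**Lemma 1.** *Let $T$ be as in (F1) and let $q\in K(T)$. Every left ideal of $T$ contains an idempotent $e$ with $e+q=q$.*

*Proof.* Let $R$ be the minimal right ideal containing $q$. By (F1), the left ideal contains an idempotent $e\in R$. Then $R=e+T$, so $e+q=q$. ∎

In particular, by (F4), every element of $K$ has infinite stabilizer.

**Lemma 2.** *Let $B\in r\in\beta\mathbb N$, and suppose $e_b+q=q$ for all $b\in B$. Then $p=\lim_{b\to r}(b+e_b)$ satisfies $p+q=r+q$.*

*Proof.* By continuity, $p+q=\lim_{b\to r}(b+e_b+q)=\lim_{b\to r}(b+q)=r+q$. ∎

## 3. Proof of Theorem A

For finite nonempty $F\subseteq\mathbb N$, put $x_F=\sum_{i\in F}10^i$. The set
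$$T=\bigcap_{m}\overline{\{x_F:\min F\ge m\}}$$
is a compact subsemigroup of $\mathbb N^*$. Fix $c:\mathbb N\to\mathbb N$ that satisfies $c(i)\le i$ and takes every value infinitely often. Put
$$a_F=x_F+c(\max F),\qquad A=\{a_F: F\subseteq\mathbb N\text{ finite and nonempty}\}.$$

**The set $A$ has no three-term progression.** Suppose $a_F+a_H=2a_G$, and let $M=\max(F\cup G\cup H)$. If $M$ is not in all three sets, the coefficient of $10^M$ in $x_F+x_H-2x_G$ is nonzero. Then
$$|x_F+x_H-2x_G|\ge\tfrac79\,10^M>2M.$$
This is impossible, since the terms involving $c$ contribute at most $2M$. So the three sets have the same maximum, and $x_F+x_H=2x_G$. Comparing decimal digits gives $F=G=H$.

**The ultrafilter.** For $b\in\mathbb N$, let
$$L_b=T\cap\overline{\{x_F:c(\max F)=b\}}.$$
This set contains every nonprincipal ultrafilter on $\{10^i:c(i)=b\}$. It is a left ideal of $T$, because adding lower digits does not change the top digit.

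Choose an idempotent $q\in K(T)$. By Lemma 1, choose $e_b\in L_b$ with $e_b+q=q$. Choose an idempotent $u\in K$ with $u\le q$, and set
$$p=\lim_{b\to u}(b+e_b),\qquad t=q+p .$$
Lemma 2 gives $p+q=u+q=u$. Therefore
$$t+t=q+u+p=u+p,\qquad t+t+t=u+(p+q)+p=u+p .$$
So $t+t=t+t+t$, and this element is an idempotent of $K$.

For every $G$ and $b$, the ultrafilter $x_G+b+e_b$ contains the set
$$\{x_G+x_F+b:\ \min F>\max G,\ c(\max F)=b\}\subseteq A.$$
Letting $b\to u$ gives $x_G+p\in\overline A$. Letting $x_G\to q$ gives $t\in\overline A$. Finally, $A$ is null by Roth's theorem, so $t\notin\Delta$. ∎

**Corollary.** *For every finite colouring of $\mathbb N$, the progression-free set $A$ contains an infinite sequence all of whose sums of two or more distinct terms lie in one colour class, and that class is central.*

*Proof.* Let $D$ be the colour class belonging to $v=t+t$. Put $P=\{n:D-n\in t\text{ and }D-n\in v\}$. Since $t+t=t+v=v$, we have $P\in t$, and $(P\cap D)-n\in t$ for every $n\in P$. Choose $y_1<y_2<\cdots$ in $A\cap P$ so that $y_k\in(P\cap D)-n$ for every nonempty sum $n$ of distinct earlier terms. ∎

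## 4. Proof of Theorem B

The implication (2)⇒(3) is trivial.

When $I=\Delta$, call a subset of $\mathbb Z$ *small* if it is null. When $I=\overline K$, call it *small* if it is not piecewise syndetic. In both cases, $x\in\beta\mathbb N$ lies outside $I$ exactly when it contains a small set.

Small sets are closed under subsets, translations and finite unions. If every finite subset of $V$ has a translate inside a fixed small set, then $V$ is small. Consequently:

$$\text{if $U$ is small and $z\in\beta\mathbb Z$, then $\{n:U-n\in z\}$ is small.}\tag{4.1}$$

### 4.1 Separated families

**Lemma 3.** *Let $B,V\subseteq\mathbb N$ with $B$ infinite. For $b\in B$, let $E_b\in e_b\in\mathbb N^*$ with $E_b\subseteq V$. Put $A=\bigcup_{b\in B}(b+E_b)$, and let $g(a)$ be the distance from $a$ to $A\setminus\{a\}$. Assume that for each $k$ there is a finite $B_k\subseteq B$ such that $g>k$ on $b+E_b$ for all $b\in B\setminus B_k$.*

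*Let $B\in r\in\mathbb N^*$ and $p=\lim_{b\to r}(b+e_b)$. Then:*

(a) *$\{a\in A:g(a)>k\}\in p$ for all $k$. Moreover $\operatorname{St}(p)=\{0\}$, so $p\notin K$.*

(b) *If $V$ is small in either sense, then $A$ is small in the same sense.*

*Proof.* (a) The first assertion holds because $\bigcup_{b\in B\setminus B_k}(b+E_b)\in p$. It implies that $A\in p$ and that $A-n\notin p$ for every $n\ge1$. Hence $A\notin e+p$ for every $e\in\beta\mathbb N$.

(b) We have $\{a\in A:g(a)\le k\}\subseteq B_k+V$. If $V$ is null, this gives $d^*(A)\le1/k$ for every $k$. If $A$ is piecewise syndetic, (F2) gives $n\ge1$ such that $A\cap(A-n)$ is piecewise syndetic. This set lies in $B_n+V$, so $V$ is piecewise syndetic. ∎

### 4.2 Infinite stabilizers: (1)⇒(2)

We choose $U\in q$ and put $V=\{n\in\mathbb N:U-n\in q\}$. If $I=K$, use (F2) to choose $U$ so that $V$ is not syndetic. Otherwise choose $U$ small, so that $V$ is small by (4.1). In every case $\mathbb N\setminus V$ contains arbitrarily long intervals.

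Let $e\in\operatorname{St}(q)\setminus\{0\}$. Reducing $e+q=q$ modulo $m$ shows that $m\mathbb N\in e$ for every $m$. In particular $e\in\mathbb N^*$. For $n\ge0$,
$$V-n\in e\iff U-n\in e+q=q .$$
Thus $V\in e$, and $V-n\notin e$ for $n\in\mathbb N\setminus V$.

Inductively choose intervals $J_l\subseteq\mathbb N$ with $l$ elements such that
$$N_l=\{b'-b+j:\ b'\in J_l,\ b\in J_1\cup\dots\cup J_{l-1},\ |j|\le l\}\subseteq\mathbb N\setminus V .$$
For each $l$, choose $l$ distinct elements $e_b\in\operatorname{St}(q)\setminus\{0\}$, indexed by $b\in J_l$. Then choose pairwise disjoint sets $E_b\in e_b$, for $b\in J_l$, with
$$E_b\subseteq V\cap 2l\mathbb N,\qquad (E_b+N_l)\cap V=\emptyset .$$

Consider distinct points $b+y$ and $b'+y'$, where $b\in J_k$, $b'\in J_l$, $k\le l$, $y\in E_b$ and $y'\in E_{b'}$. They are more than $l$ apart:

- If $k<l$, a distance of at most $l$ would put $y$ in $(E_{b'}+N_l)\cap V$.
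- If $k=l$, then $y\ne y'$. So $|y-y'|\ge2l$, whereas $|b-b'|<l$.

Hence Lemma 3 applies with $B=\bigcup_lJ_l$. The set $B$ contains arbitrarily long intervals, so it belongs to some $r\in K$. Put $p=\lim_{b\to r}(b+e_b)$. Then $p\notin I$ by Lemma 3, and $p+q=r+q\in K$ by Lemma 2.

### 4.3 Finite stabilizers: (3)⇒(1)

Assume that $C=\operatorname{St}(q)$ is finite. We show that $p+q\in I$ implies $p\in I$. First observe:

$$\text{if $n\in\mathbb Z$, $x\in\beta\mathbb N$ and $n+q=x+q$, then $x\in n+C$.}\tag{4.2}$$

Indeed, $x-n$ fixes $q$. It either lies in $\mathbb N^*$ or is an integer, and in the latter case it is $0$.

**The case $I=K$.** Suppose $p+q\in K$. Choose an idempotent $u\in K$ with $u+p+q=p+q$, and put $p'=u+p\in K$.

We claim that $p\in p'+C$ or $p'\in p+C$. Otherwise, finiteness of $C$ and continuity give $A\in p$ and $B\in p'$ with
$$(\overline A+C)\cap\overline B=\emptyset=(\overline B+C)\cap\overline A.$$
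But $p+q=p'+q$ lies in the closures of both $A+q$ and $B+q$. Now (F3) and (4.2) give a contradiction.

If $p\in p'+C$, then $p\in K$. Otherwise the set $\{e\in C:p+e=u+p\}$ is nonempty. It is a finite semigroup, so it contains an idempotent $e$. If $e=0$, then $p=u+p\in K$.

If $e\ne0$, the closures of $\mathbb N+e$ and $\mathbb N+p$ meet. By (F3), either $p\in\beta\mathbb Z+e$ or $e\in\beta\mathbb Z+p$. In the first case, $p=p+e=u+p\in K$. In the second, write $e=z+p$. Then
$$e=e+e=z+p+e=z+u+p\in K.$$
So $q=e+q\in K$, contrary to hypothesis.

**The cases $I=\overline K$ and $I=\Delta$.** Suppose $p\notin I$. Choose small subsets $A\in p$ and $U\in q$ of $\mathbb N$. We construct a small member of $p+q$. Put
$$X=\overline{A+q}=\overline A+q,\qquad \widehat A=\{n\in\mathbb Z:n+q\in X\}.$$
By (4.2), $\widehat A\subseteq\bigcup_{e\in C}\{n:A-n\in e\}$. So $\widehat A$ is small by (4.1).

*Claim. If $J\subseteq\mathbb Z$ is finite and nonempty, and $\bigcap_{j\in J}(X-j)\ne\emptyset$, then $\widehat A$ contains a translate of $J$.*

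Let $D=\mathbb Z+q$. For relatively closed $P,Q\subseteq D$, we have $\overline P\cap\overline Q=\overline{P\cap Q}$. To see this, let $O$ be a clopen neighbourhood of a point of $\overline P\cap\overline Q$. By (F3), one of $P\cap O$ and $Q\cap O$ meets the closure of the other. The resulting point lies in $D$, hence in $P\cap Q\cap O$.

Each set $D\cap(X-j)$ is relatively closed in $D$ and dense in $X-j$. By induction on $|J|$, these sets have a common point $n+q$. Then $n+J\subseteq\widehat A$, which proves the claim.

The next step is the swelling argument of dimension theory (see [3, §7.1]). The set $X$ is the intersection of its clopen neighbourhoods. So if $J$ has no translate in $\widehat A$, the claim and compactness give $W'\subseteq\mathbb Z$ with $X\subseteq\overline{W'}$ and $\bigcap_{j\in J}(W'-j)=\emptyset$. Taking finite intersections, we obtain sets $W_1\supseteq W_2\supseteq\cdots$ with $X\subseteq\overline{W_k}$ such that

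$$\text{every subset of $W_k$ of diameter at most $k$ has a translate in $\widehat A$.}\tag{4.3}$$

Put
$$W=\bigcup_{a\in A}\big((a+U)\cap W_a\big).$$
Then $W\in a+q$ for all $a\in A$, so $W\in p+q$. Also, for every $k$,
$$W\subseteq W_k\cup(U+\{1,\dots,k\}).\tag{4.4}$$

If $I=\Delta$, then (4.3) and (4.4) give
$$d^*(W)\le d^*(W_k)\le\max_m\frac{|\widehat A\cap[m,m+k]|}{k+1}\longrightarrow0 .$$

If $I=\overline K$, suppose that $W\in x\in K$. Then $R=\{n\in\mathbb N:W\in n+x\}$ is syndetic. For $n\in R$, the ultrafilter $n+x\in K$ contains no small set, so by (4.4) it contains every $W_k$. Thus each finite subset of $R$ has a translate in every $W_k$. By (4.3) it has a translate in $\widehat A$. So $R$ is small, a contradiction.

In both cases $W$ is small, and so $p+q\notin I$. ∎

## 5. Proof of Theorem C

Keep $x_F$ and $T$ from Section 3. Assign to each $i\in\mathbb N$ a *level* in $\mathbb N$ and a *label* $c(i)\le i$, so that each pair (level, label) occurs infinitely often. Put $T_0=\{0\}$, and for $j\ge1$ define the compact semigroup
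$$T_j=T\cap\overline{\{x_F:\text{all elements of $F$ have level at most }j\}}.$$
Let $m_j(F)$ be the largest element of $F$ of level $j$, if there is one. Put
$$E_{j,b}=\{x_F:\ \min F\ge b,\ m_j(F)\text{ exists},\ c(m_j(F))=b\}.$$
Then $L_{j,b}=T_j\cap\overline{E_{j,b}}$ is a nonempty left ideal of $T_j$. Digits of level less than $j$ do not affect $m_j$, so $L_{j,b}+T_{j-1}\subseteq L_{j,b}$.

Set $q_0=0$, and choose idempotents $q_j\in K(T_j)$ with $q_j\le q_{j-1}$. Apply Lemma 1 to the left ideal $L_{j,b}+q_{j-1}$ of $T_j$. This gives $e_{j,b}$ with
$$E_{j,b}\in e_{j,b},\qquad e_{j,b}+q_j=q_j,\qquad e_{j,b}+q_{j-1}=e_{j,b}.$$
For $r\in\mathbb N^*$, put $\sigma_j(r)=\lim_{b\to r}(b+e_{j,b})$. Then
$$\sigma_j(r)+q_j=r+q_j,\qquad \sigma_j(r)+q_{j-1}=\sigma_j(r).\tag{5.1}$$

Fix $j$. We check the hypothesis of Lemma 3 for the sets $E_{j,b}$. Take distinct points $b+x_F$ and $b'+x_{F'}$ with $x_F\in E_{j,b}$ and $x_{F'}\in E_{j,b'}$.

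- If $b=b'$, their distance is at least $10^b$.
- If $b\ne b'$, then $M=\max(m_j(F),m_j(F'))$ lies in exactly one of $F,F'$, and $b,b'\le M$. Their distance is at least $\frac89 10^M-M>b$.

The set $V$ of all $x_F$ is null, since it occupies at most $2^k$ residue classes modulo $10^k$. So for all $j\ge1$ and $r\in\mathbb N^*$, Lemma 3 gives
$$q_j\notin\Delta,\qquad\sigma_j(r)\notin\Delta,\qquad\operatorname{St}(\sigma_j(r))=\{0\}.\tag{5.2}$$

### Part (a)

Choose an idempotent $u\in K$ with $u\le q_{n-1}$. Set $s_{n-1}=u$. For $j=n-1,\dots,1$, define
$$p_j=\sigma_j(s_j),\qquad s_{j-1}=q_j+p_j .$$
By (5.1) and the ordering of the idempotents, $q_j+s_j=s_j=s_j+q_j$. Hence $p_j+q_j=s_j$. It follows that
$$(k+1)s_{j-1}=ks_j+p_j\qquad(k\ge1).$$
Put $t=s_0$. Iterating this identity gives
$$kt=\begin{cases}q_k+p_k+\dots+p_1,&1\le k<n,\\ u+p_{n-1}+\dots+p_1,&k\ge n.\end{cases}$$
By (5.2) and repeated use of Theorem B, the first expression lies outside $\Delta$. The second lies in $K$ and does not depend on $k$, so it is a minimal idempotent.

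### Part (b)

Let $q=q_1$, choose an idempotent $u\in K$ with $u\le q$, and let $p=\sigma_1(u)$. Then $p+q=u$. Let $A$ and $g$ be the null set and the distance function given by Lemma 3 for $p$.

Let $Y$ be the smallest set that contains $0$ and contains $y+a$ whenever $y\in Y$, $a\in A$ and $5y\le g(a)$. Then
$$Y=\{0\}\cup\bigcup_{a\in A}\big(a+(Y\cap[0,g(a)/5])\big).$$
By Lemma 3(a), $Y-y\in p$ for every $y\in Y$.

*The set $Y$ is null.* Let $\delta=d^*(Y)$ and $\varepsilon>0$. There is a constant $M$ such that every real interval of length $\ell$ contains at most $(\delta+\varepsilon)\ell+M$ points of $Y$.

The intervals $J_a=[a,a+g(a)/5]$, for $a\in A$, are pairwise disjoint and cover $Y\setminus\{0\}$. The gap between two consecutive ones is at least four times as long as either of them.

For large $N$, choose $H=[m,m+N]$, with $m\ge0$ an integer, to maximize $|Y\cap H|$. Take the least such $m$. We claim that $H$ meets at least two of the $J_a$. This is clear if $m=0$. If $m>0$ and $H$ meets only $J_a$, then $Y\cap H\subseteq a+Y$. The interval starting at $\max(m-a,0)$ is then an earlier maximizer, a contradiction.

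So each $J_a$ meeting $H$ is adjacent to a gap contained in $H$. Each gap has two neighbours, so these $J_a$ have total length at most $N/2$. There are at most $|A\cap H|+1$ of them. Therefore
$$|Y\cap H|\le1+(\delta+\varepsilon)N/2+M(|A\cap H|+1).$$
Divide by $N$ and let $N\to\infty$. Since $A$ is null, $\delta\le(\delta+\varepsilon)/2$. Hence $\delta=0$.

*The idempotent.* Consider the closed set
$$Q=\{z\in\beta\mathbb N:\ z+q=u,\ \text{ and }Y-y\in z\text{ for all }y\in Y\}.$$
It contains $p$. Let $z,z'\in Q$. Then
$$z+z'+q=z+u=z+q+u=u.$$
For $y\in Y$, the set $\{k:Y-y-k\in z'\}$ contains $Y-y$, so $Y-y\in z+z'$. Thus $Q$ is a compact semigroup and contains an idempotent $f$. We have $f+q=u$, and $f\notin\Delta$ because $Y\in f$. ∎

## 6. Proof of Theorem D

We now use multiplicative notation. Let $\kappa=|S|$, and let $S^1$ be $S$ with an identity adjoined if it has none. Then $S^1$ is cancellative. Recall that $R\subseteq S$ is syndetic if there is a finite $\Gamma\subseteq S$ such that $\Gamma w$ meets $R$ for every $w\in S$.

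Every member $B$ of an ultrafilter $z\in K(\beta S)$ has size $\kappa$. Indeed, the syndetic set $\{s:s^{-1}B\in z\}$ has size $\kappa$ by left cancellation. Each of its elements solves $sb=b'$ for some $b,b'\in B$. So $\kappa\le|B\times B|$ by right cancellation.

### A rank function

Well-order $S$ in type $\kappa$, and put $H_0=\{1\}$. For $0<\alpha<\kappa$, let $H'=\bigcup_{\beta<\alpha}H_\beta$. Let $H_\alpha$ consist of:

- the elements of $H'$ and the first element of $S\setminus H'$;
- all products $ab$ with $a,b\in H'$;
- all solutions $x\in S^1$ of $ax=b$ or $xa=b$ with $a,b\in H'$.

By cancellation, $H_\alpha$ is finite for finite $\alpha$, and has size at most $|\alpha|$ otherwise. These sets cover $S^1$.

Let the *rank* $\rho(s)$ be the least $\alpha$ with $s\in H_\alpha$. Every nonzero ordinal below $\kappa$ is the rank of an element of $S$, and sets of bounded rank have size less than $\kappa$. By construction,

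$$\text{each of }\rho(a),\rho(b),\rho(ab)\text{ is at most the maximum of the other two, plus }1.\tag{6.1}$$

For $\alpha<\kappa$, put $r_\alpha=20\cdot\alpha+1$, using ordinal arithmetic. These ordinals are cofinal in $\kappa$, and $r_\beta+20\le r_\alpha$ for $\beta<\alpha$. Choose $x_\alpha\in S$ of rank $r_\alpha$. For finite $F\subseteq\kappa$, let $x_F$ be the product of the $x_\alpha$, $\alpha\in F$, in increasing order, with $x_\emptyset=1$. By induction, $\rho(x_F)\le r_{\max F}+1$ for $F\neq\emptyset$.

We need two consequences of (6.1).

**(i)** *If $\alpha=\max F$ and $\rho(v)+3\le r_\alpha$, then $\rho(vx_F)$ and $r_\alpha$ differ by at most $1$.*

Indeed, $w=vx_{F\setminus\{\alpha\}}$ satisfies $\rho(w)+2\le r_\alpha$. Now apply (6.1) to $w$, $x_\alpha$ and $wx_\alpha$.

**(ii)** *If $vx_F=v'x_{F'}$, and $\max(\rho(v),\rho(v'))+3\le r_\alpha$ for all $\alpha\in F\cup F'$, then $v=v'$.*

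By (i), either $F$ and $F'$ are both empty, or they have the same maximum. In the latter case, cancel the last factor and use induction.

### A set that is not piecewise syndetic

Choose $c:\kappa\to S$ so that $c^{-1}(b)$ is cofinal for every $b\in S$. Let $A$ be the set of all products $x_G\,b\,x_F$ such that
$$F\ne\emptyset,\qquad b=c(\max F),\qquad r_\beta<\rho(b)\ \ (\beta\in G),\qquad\rho(b)+5\le r_\alpha\ \ (\alpha\in F).$$
For such a product, $\rho(x_Gb)\le\rho(b)+1$.

*Claim. If $r_\gamma+9\le\rho(s)\le r_\gamma+11$ for some $\gamma$, then $|A\cap s^{-1}A|<\kappa$.*

Suppose that
$$s\,x_G\,b\,x_F=x_{G'}\,b'\,x_{F'},$$
with both products of the form above. It suffices to show that $\max F\le\gamma$, since this bounds the rank of $x_Gbx_F$. Assume $\max F>\gamma$. Applying (i) to both sides gives $\max F=\max F'$, so $b=b'$. For a finite set $E\subseteq\kappa$, write $E_0=\{\alpha\in E:\alpha\le\gamma\}$.

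*Case 1: $\rho(b)\le r_\gamma$.* The elements $w=x_Gbx_{F_0}$ and $w'=x_{G'}bx_{F'_0}$ have rank at most $r_\gamma+2$. Also $\rho(sw)\le r_\gamma+12$. By (ii), $sw=w'$. Hence $\rho(s)\le r_\gamma+3$, a contradiction.

*Case 2: $\rho(b)>r_\gamma$.* All elements of $F\cup F'$ exceed $\gamma$, and
$$\rho(sx_Gb)+3\le\max(r_\gamma+15,\ \rho(b)+5).$$
So (ii) gives $sx_Gb=x_{G'}b$, and therefore $sx_G=x_{G'}$. A second application of (ii) gives $sx_{G_0}=x_{G'_0}$. Hence $\rho(s)\le r_\gamma+2$, again a contradiction. This proves the claim.

Now suppose $A\in z\in K(\beta S)$. Let the finite set $\Gamma$ witness that $R=\{s:s^{-1}A\in z\}$ is syndetic. Choose $\gamma$ with $r_\gamma$ above the ranks of all elements of $\Gamma$, and choose $w$ of rank $r_\gamma+10$. Take $s\in\Gamma w\cap R$. By (6.1), the claim applies to $s$. So $z$ has a member $A\cap s^{-1}A$ of size less than $\kappa$, which is impossible.

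Since $\overline A$ is open, it follows that $\overline A\cap\overline{K(\beta S)}=\emptyset$.

### The ultrafilter

As in Section 3,
$$T=\bigcap_{\alpha<\kappa}\overline{\{x_F:F\ne\emptyset,\ \min F\ge\alpha\}}$$
is a compact semigroup, and each $L_b=T\cap\overline{\{x_F:c(\max F)=b\}}$ is a nonempty left ideal of $T$.

Choose an idempotent $q\in K(T)$, elements $e_b\in L_b$ with $e_bq=q$, and an idempotent $u\in K(\beta S)$ with $u\le q$. Put
$$p=\lim_{b\to u}be_b,\qquad t=qp.$$
As in Lemma 2, $pq=uq=u$. Hence $t^2=t^3=up\in K(\beta S)$.

Fix a finite nonempty $G\subseteq\kappa$. The set of $b$ with $\rho(b)>r_{\max G}$ belongs to $u$, because its complement has size less than $\kappa$. For each such $b$ we have $x_Gbe_b\in\overline A$. Letting $b\to u$, and then $x_G\to q$, gives $t\in\overline A$. Therefore $t\notin\overline{K(\beta S)}$. ∎
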